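\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}: }

\begin{document}

\title{Exact rates of normal approximation for positively step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the positively step-reinforced random walk with innovation probability $p$ and step distribution $\mu$. For $p\ge 1/2$ and a finite third moment, Hu gave an upper bound on its Kolmogorov distance to the normal law. We determine the order of this distance, up to the reciprocal of the standard deviation of the walk, for every $p\in(0,1)$ and every $\mu$ with finite variance. For $p<2/3$ the order depends on how many moments $\mu$ shares with a special law $\mu_p$, which we construct. Up to affine maps, $\mu_{1/2}$ is the only step distribution with a polynomial rate at $p=1/2$, and for $p<1/2$ the central limit theorem holds for $\mu_p$ and for no other step distribution. The proofs rest on an exact formula for the walk with exponential weights and on the analytic continuation of the Cauchy transform of a stable law.

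\vskip 0.2cm
\noindent{\it MSC2020 subject classifications:} 60G50; 60F05; 60E10
\end{abstract}

\section{Introduction and main results}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk on $\mathbb Z$ that repeats or reverses steps drawn from its whole past. K\"ursten \cite{Ku} rewrote its dynamics in a form that makes sense for any step distribution and coincides with Simon's reinforcement scheme \cite{Simon}. The resulting process is the subject of this paper.

Let $X,X_1,X_2,\dots$ be i.i.d.\ with a nondegenerate law $\mu$ of finite variance. Fix $p\in(0,1)$ and write
\[
a=1-p .
\]
Put $\hat X_1=X_1$. At each time $n\ge2$, independently of everything else, $\hat X_n$ is with probability $p$ the first unused term of $(X_j)$, and with probability $a$ a copy of one of $\hat X_1,\dots,\hat X_{n-1}$, chosen uniformly. The positively step-reinforced random walk is $\hat S_n=\hat X_1+\dots+\hat X_n$. The construction commutes with affine maps, so we always assume that $\mu$ is \emph{standardized}: $m_1=0$ and $m_2=1$, where $m_k=\E X^k$.

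With $\gamma$ denoting Euler's constant and $\Phi$ the standard normal distribution function, set
\[
b_n=\begin{cases}\dfrac{n-n^{2a}/\Gamma(2a)}{1-2a},&p\ne1/2,\\[2mm] n\log n+\gamma n,&p=1/2,\end{cases}
\qquad
d_n=d_n(\mu)=\sup_{x}\big|\PP(\hat S_n\le x\sqrt{b_n})-\Phi(x)\big| .
\]
For $p\ge1/2$ it is known that $d_n\to0$, while for $p<1/2$ the sequence $\hat S_n/\sqrt{b_n}$ converges in $L^2$; see \cite{BR,Be}. Hu \cite[Theorem 1.1]{Hu} proved that if $\E|X|^3<\infty$, then
\begin{equation}\label{Hu}
d_n\le C\begin{cases}n^{-1/2},&p>2/3,\\ n^{-1/2}\log n,&p=2/3,\\ n^{3/2-3p},&1/2<p<2/3,\\ (\log n)^{-3/2},&p=1/2.\end{cases}
\end{equation}
For the ERW, upper bounds were obtained in \cite{DFHM,FHM}, and Murahara and Tokumitsu \cite{MT} recently found the optimal rates. Our aim is to find the order of $d_n$ for every $\mu$ and every $p$.

For independent steps, the rate measures how far $\mu$ is from the normal law. Under strong reinforcement another law takes over this role.

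\begin{thm}\label{th1}
Let $p\in(0,2/3)$. There is a symmetric standardized law $\mu_p$ such that
\begin{equation}\label{en}
d_n(\mu_p)\asymp e_n:=\frac{n^{3a}}{b_n^2}\asymp
\begin{cases}n^{1-3p},&1/2<p<2/3,\\ n^{-1/2}(\log n)^{-2},&p=1/2,\\ n^{p-1},&p<1/2.\end{cases}
\end{equation}
It has a nonzero absolutely continuous component and a finite exponential moment, and its support is bounded if $p>1/2$. Its fourth moment is
\begin{equation}\label{m4}
\frac{(4a-1)\Gamma(4a)\Gamma(2a)^{-2}-4p(5a-2)}{6(2a-1)^2}\quad\text{if }p\ne\tfrac12,\qquad\quad \frac32+\frac{\pi^2}{36}\quad\text{if }p=\tfrac12 .
\end{equation}
\end{thm}

For $p\ge2/3$ we let $\mu_p$ be the standard normal law. The moments of $\mu_p$ are denoted by $m_k^*$. Define an even integer $q\ge2$ as follows. If $p\ge2/3$, then $q=2$. If $p<2/3$ and $\mu\ne\mu_p$, then $q$ is the largest even integer such that $\E X^q<\infty$ and $m_k=m_k^*$ for all $k\le q$. It exists because $\mu_p$ is determined by its moments. Put
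\[
w_j=\frac{(n/j)^a}{\sqrt{b_n}},\qquad W_s=\sum_{j=1}^n w_j^s,
\]
and
\begin{equation}\label{delta}
\delta_n=\sum_{j=1}^n\E\big(|w_jX|^q\wedge|w_jX|^{q+2}\big)+\Big|\sum_{j=1}^n\E\big((w_jX)^{q+1}I(|w_jX|\le1)\big)\Big| .
\end{equation}
If $p<2/3$ and $\mu=\mu_p$, put $\delta_n=0$.

\begin{thm}\label{th2}
For every $p\in(0,1)$ and every standardized $\mu$,
\[
d_n+b_n^{-1/2}\asymp\delta_n+b_n^{-1/2}.
\]
Moreover:
\begin{enumerate}
\item[(a)] If $\mu$ is lattice, then $d_n\asymp\delta_n+b_n^{-1/2}$.
\item[(b)] If $p<2/3$, then $d_n\ge c(\delta_n+e_n)$. If in addition Cram\'er's condition $\limsup_{u\to\infty}|\E e^{\ii uX}|<1$ holds, then $d_n\asymp\delta_n+e_n$.
\end{enumerate}
\end{thm}

When the first moment at which $\mu$ and $\mu_p$ differ is finite, the leading term is explicit.

\begin{thm}\label{th3}
Let $p\in[1/2,1)$ and let $r\ge3$ be an integer, with $r=3$ if $p\ge2/3$. Assume that $\E|X|^r<\infty$, that $m_k=m_k^*$ for $k<r$, and that $m_r\ne m_r^*$. Then, uniformly in $x$,
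\[
\PP(\hat S_n\le x\sqrt{b_n})=\Phi(x)+(-1)^r(m_r-m_r^*)A_{r,n}\Phi^{(r)}(x)+o(A_{r,n})+O(b_n^{-1/2}),
\]
where
\[
A_{r,n}=b_n^{-r/2}\times\begin{cases}\dfrac{(r-1)a\,n^{ra}}{(ra-1)\Gamma(1+ra)},&p<2/3,\\[3mm] \frac23\,n\log n,&p=2/3,\\[1mm] \dfrac{(1+a)\,n}{6(1-2a)(1-3a)},&p>2/3.\end{cases}
\]
If $\mu$ is nonlattice, then $O(b_n^{-1/2})$ can be replaced by $o(b_n^{-1/2})$.
\end{thm}

\begin{rem}
If $p\ge1/2$ and $\E|X|^s<\infty$ for some $s\in(2,3]$, then $\delta_n\le CW_s$. The case $s=3$ gives \eqref{Hu}. If also $m_3=0$, then $\delta_n=o(W_3)$. Thus for $1/2\le p\le2/3$, the bound \eqref{Hu} has the correct order if and only if $m_3\ne0$. In that case, at $p=1/2$,
\[
d_n\sim\frac{4\sqrt2}{3\pi}|m_3|(\log n)^{-3/2}.
\]
For $p<2/3$ the Hankel matrices of $\mu_p$ are positive definite, so every $r\ge3$ occurs in Theorem \ref{th3} for some finitely supported $\mu$. Hence all the rates $(\log n)^{-r/2}$ occur at $p=1/2$, and all the rates $n^{-r(p-1/2)}$ with $r(2p-1)<1$ occur for $p>1/2$.
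\end{rem}

\begin{rem}
For $p<2/3$, Theorem \ref{th2}(b) shows that no step distribution has a better rate than $\mu_p$. At $p=1/2$, every $\mu\neq\mu_{1/2}$ satisfies $d_n\asymp\delta_n\ge c(\log n)^{-1-q/2}$. For $p<1/2$, every $\mu\ne\mu_p$ satisfies $d_n\asymp1$, so \emph{the superdiffusive limit is Gaussian if and only if $\mu=\mu_p$}. Its non-Gaussianity for the ERW was proved by Bercu \cite{Bercu}. Kiss and Vet\H o \cite{KV} computed its first four moments for general $\mu$. Their formulas give kurtosis $3$ exactly at the value \eqref{m4}, which is an independent check.
\end{rem}

\begin{rem}
Rademacher steps give the symmetric ERW with memory parameter $1-p/2$. For $p\ge1/2$ we then have $\delta_n\asymp W_4$, and Theorem \ref{th2}(a) returns the rates of \cite[Theorem 1.5]{MT}: $n^{-1/2}$ for $p\ge5/8$, $n^{2-4p}$ for $1/2<p<5/8$, and $(\log n)^{-2}$ for $p=1/2$.

For $p=1$, the first assertion of Theorem \ref{th2} is the classical two-sided estimate due to Osipov, Rozovskii and Hall; see \cite{Hall,Roz}. Like that estimate, it does not resolve orders below $b_n^{-1/2}$ outside the cases (a) and (b). Negative reinforcement, which is also studied in \cite{Hu}, is not treated here.
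\end{rem}

As in \cite{Hu}, we start from the representation of $\hat S_n$ as a randomly weighted sum. The fluctuations of the weights can cancel the higher cumulants of $\mu$, so these two sources of error cannot be estimated separately. We therefore construct a law $\mu_p$ for which the cancellation occurs at every order, and compare $\mu$ with $\mu_p$ by the leading term method of \cite{Hall}. The construction involves an integral of Schwarz--Christoffel type; related integrals appear for the ERW in \cite{GR,GLRS}. The idea of continuing a Cauchy transform across the real axis up to a level curve was used for the normal law, with a different purpose, in \cite{BBLS}.

Section \ref{sec2} states the auxiliary results, and Section \ref{sec3} derives the theorems from them. Section \ref{sec4} constructs $\mu_p$ and analyzes its walk. The lemmas are proved in Appendix \ref{app}.

Throughout, $c$ and $C$ are positive constants that may depend on $p$ and $\mu$ and may change from line to line, and $n$ is large. We write $x_n\asymp y_n$ if $cy_n\le x_n\le Cy_n$, and $\|\cdot\|_s$ for the $L^s$ norm.

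\section{Technical tools and preliminary results}\label{sec2}

\subsection{Randomly weighted sums}

Let $N_j=N_j(n)$ be the number of times $X_j$ is used in the first $n$ steps. These are the cluster sizes of bond percolation on a random recursive tree \cite{Ku}. They are independent of $(X_j)$, and
\[
\hat S_n=\sum_{j=1}^nN_jX_j,\qquad \sum_{j=1}^nN_j=n .
\]
Put $\xi_j=N_j(j/n)^a$ and $Z_k=\sum_jN_j^k$. Let $\phi$ and $\phi_*$ be the characteristic functions of $\mu$ and $\mu_p$. The characteristic function of $\hat S_n/\sqrt{b_n}$ is
\[
f_n(t)=\E\prod_{j=1}^n\phi(u_j),\qquad u_j=\frac{tN_j}{\sqrt{b_n}}=tw_j\xi_j .
\]
We write $f_n^*$ for it when $\mu=\mu_p$, and we only consider $t\ge0$. Note that $W_2\asymp1$, and that $w_1\to0$ if $p\ge1/2$, while $w_1\asymp1$ if $p<1/2$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] $\E\xi_j^k\le k!\,e^k$ for all $k\ge1$ and $j\le n$.
\item[(b)] $\PP(\xi_j\ge c)\ge c$ for $j\le pn/2$.
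\item[(c)] If $p=2/3$, then $\sum_{j\le n}|\E\xi_j^3-4|/j\le C$.
\item[(d)] For $p$ and $r$ as in Theorem \ref{th3}, $\E Z_r\sim r!\,A_{r,n}b_n^{r/2}$.
\end{enumerate}
\end{lemma}

Since $w_j$ decreases in $j$, parts (a) and (b) give, for fixed $k,s\ge1$,
\begin{equation}\label{Zk}
\|Z_k\|_s\asymp b_n^{k/2}W_k .
\end{equation}
We also use the following part of \cite[Lemma 2.3]{Hu}, written in our notation:
\begin{equation}\label{Z2}
\E Z_2=b_n(1+O(n^{-1})),\qquad \operatorname{Var}(Z_2)\le Cb_n^2W_4 .
\end{equation}
As $W_4\ge c/n$, it follows that $\|Z_2/b_n-1\|_2\le CW_4^{1/2}$.

Let $\Theta(u)=e^{-u^2/4}$ for $|u|\le u_0$ and $\Theta(u)=1$ otherwise. We fix $u_0\in(0,1]$ so small that $|\phi|\le\Theta$ and $|\phi_*|\le\Theta$, and set $D_n(t)=\prod_j\Theta(u_j)$. Since $\Theta\ge e^{-1/4}$, removing one or two factors changes this product by a bounded factor.

\begin{lemma}\label{L2}
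\begin{enumerate}
\item[(a)] There is $v_0>0$ such that $\|D_n(t)\|_4\le Ce^{-ct}$ for $0\le t\le v_0\sqrt{b_n}$.
\item[(b)] If $\mu$ is nonlattice and $B<\infty$ is fixed, then $|f_n(t)|\le Ce^{-cn}$ for $v_0\le t/\sqrt{b_n}\le B$. Under Cram\'er's condition one may take $B=\infty$.
\end{enumerate}
\end{lemma}

\subsection{Truncated moments}

Whenever $q$ is defined, put
\[
\omega(w)=\E\big(|wX|^q\wedge|wX|^{q+2}\big),\qquad\Omega_n=\sum_j\omega(w_j),\qquad T_j=\E\big(X^{q+1}I(|w_jX|\le1)\big).
\]
Then $\omega(w)\ge cw^{q+2}$ for $w\le1$, and $\delta_n=\Omega_n+|\sum_jw_j^{q+1}T_j|$. Two variants of $\delta_n$ will appear:
\[
\delta_n'=\Omega_n+\Big|\sum_jw_j^{q+1}T_j\,\E\xi_j^{q+1}\Big|,\qquad\bar\delta_n=\Omega_n+\sum_jw_j^{q+1}|T_j| .
\]

\begin{lemma}\label{L3}
If $p\ge1/2$, then $\delta_n'\asymp\delta_n$ and $\bar\delta_n(\bar\delta_n+W_4^{1/2})=o(\delta_n)$.
\end{lemma}

\subsection{The law $\mu_p$}

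Let $p<2/3$, $\alpha=2a$ and $\lambda=p/a$. For $\alpha\ne1$ put $\kappa=1/(2(\alpha-1)\Gamma(\alpha))$, and define
\[
K(z)=\int_0^\infty e^{-zs-\Lambda(s)}\,ds,\qquad
\Lambda(s)=\begin{cases}\kappa s^\alpha,&\alpha\ne1,\\ \frac12s(\log s+\gamma),&\alpha=1.\end{cases}
\]
For a symmetric law and $\eta\in\HH=\{\Re\eta>0\}$, set
\begin{equation}\label{gQ}
g(\eta)=\E\frac1{\eta-\ii X},\qquad Q(\eta)=\exp\{\lambda\,\E\log(\eta-\ii X)\}.
\end{equation}

\begin{prop}\label{P1}
Let $p<2/3$. There is a symmetric standardized law $\mu_p$ for which $Q/a$ has a primitive $h$ such that, for all large $\eta>0$,
\begin{equation}\label{key}
g(\eta)=Q(\eta)K(h(\eta))
\end{equation}
and
\begin{equation}\label{hexp}
h(\eta)=\begin{cases}\eta^{1/a}\Big(1+\dfrac{\lambda}{2(1-\alpha)}\eta^{-2}+O(\eta^{-4})\Big),&\alpha\ne1,\\[2mm] \eta^2+\log\eta+1+O(\eta^{-2}),&\alpha=1.\end{cases}
\end{equation}
This law has fourth moment \eqref{m4} and a nonzero absolutely continuous component. Its support is bounded if $p>1/2$.
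\end{prop}

For $p\ge2/3$ put $e_n=W_4$. Then $e_n=o(b_n^{-1/2})$ for all $p\ge1/2$.

\begin{prop}\label{P2}
For every $p\in(0,1)$,
\begin{equation}\label{P2a}
\int_0^{v_0\sqrt{b_n}}|f_n^*(t)-e^{-t^2/2}|\,\frac{dt}t\le Ce_n .
\end{equation}
If $p<2/3$, there are $c_1>0$ and $t_1\in(0,1)$ such that, for each $\epsilon\in(0,t_1)$ and all $n\ge n(\epsilon)$,
\begin{equation}\label{P2b}
f_n^*(t)-e^{-t^2/2}\le-c_1t^4e_n,\qquad\epsilon\le t\le t_1 .
\end{equation}
\end{prop}

\section{Proofs of the main results}\label{sec3}

Upper bounds come from Esseen's inequality \cite[Chapter 5]{Petrov}. If $G$ has bounded variation, limits $0$ and $1$ at $\mp\infty$, a bounded derivative, and Fourier--Stieltjes transform $\hat G$, then for $T>0$,
\begin{equation}\label{Ess}
\sup_x|\PP(\hat S_n\le x\sqrt{b_n})-G(x)|\le C\int_0^T|f_n(t)-\hat G(t)|\frac{dt}t+\frac CT\sup|G'| .
\end{equation}
For lower bounds, fix a smooth probability density $\chi_\epsilon$ supported in $[\epsilon,2\epsilon]$. Its Fourier transform has bounded variation, so integration by parts gives
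\begin{equation}\label{test}
\Big|\int\big(f_n(t)-e^{-t^2/2}\big)\chi_\epsilon(t)\,dt\Big|\le C_\epsilon d_n .
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

Take $\mu=\mu_p$ from Proposition \ref{P1}. It satisfies Cram\'er's condition because it has an absolutely continuous component. Hence \eqref{Ess} with $G=\Phi$ and $T=n^2$, together with \eqref{P2a} and Lemma \ref{L2}(b), gives $d_n\le Ce_n$. The bound $d_n\ge ce_n$ follows from \eqref{P2b} and \eqref{test}.

It remains to find an exponential moment when $p\le1/2$. By symmetry and Lemma \ref{L1}(b),
\[
c\,\PP(cw_1|X|>x)\le\tfrac12\PP(N_1|X_1|>x\sqrt{b_n})\le\PP(|\hat S_n|>x\sqrt{b_n})\le2(1-\Phi(x))+2d_n .
\]
If $p<1/2$, letting $n\to\infty$ shows that $X$ has sub-Gaussian tails. If $p=1/2$, the choice $x=\sqrt{\log n}$ gives $\PP(|X|>C\log n)\le Cn^{-1/2}$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{th2}}

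The case $p<2/3$, $\mu=\mu_p$ is Theorem \ref{th1}, so we may assume that $q$ is defined. In Steps 1--4 we take $p\ge1/2$.

\step1 Put $\Delta=\phi-\phi_*$ and $L_n(t)=\sum_j\E\Delta(u_j)$. We show that, uniformly for $0\le t\le v_0\sqrt{b_n}$,
\begin{equation}\label{comp}
f_n(t)=f_n^*(t)+e^{-t^2/2}L_n(t)+o(\delta_n)\,t^2e^{-ct}.
\end{equation}

The laws $\mu$ and $\mu_p$ share their first $q$ moments, and $\mu_p$ is symmetric. Expand $e^{\ii yw_jX}$ to order $q+1$ on $\{|w_jX|\le1\}$ and to order $q$ on the complement. This gives, for $y\ge0$,
\[
\Delta(yw_j)=\frac{(\ii yw_j)^{q+1}}{(q+1)!}T_j+O\big((y^q+y^{q+2})\,\omega(w_j)\big).
\]
Taking $y=t\xi_j$ and using Lemma \ref{L1}(a), we obtain
\begin{gather}
L_n(t)=\frac{(\ii t)^{q+1}}{(q+1)!}\sum_jw_j^{q+1}T_j\,\E\xi_j^{q+1}+O\big((t^q+t^{q+2})\Omega_n\big),\label{Ln}\\
\Big\|\sum_j|\Delta(u_j)|\Big\|_4\le C(t^q+t^{q+2})\bar\delta_n .\label{Dn}
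\end{gather}
Now write
\[
\prod_j\phi(u_j)-\prod_j\phi_*(u_j)=\sum_j\Delta(u_j)\Pi_j,\qquad\Pi_j=\prod_{k<j}\phi(u_k)\prod_{k>j}\phi_*(u_k).
\]
Compare $\Pi_j$ with $\prod_{k\ne j}e^{-u_k^2/2}$ by a second telescoping sum, using $|\phi_*(u)-e^{-u^2/2}|\le Cu^4$. Then compare this Gaussian product with $e^{-t^2/2}$ by the mean value theorem. The result is
\[
\max_j|\Pi_j-e^{-t^2/2}|\le C\big(D_n(t)+e^{-t^2/2}\big)\mathcal E,
\]
where
\[
\mathcal E=\sum_k|\Delta(u_k)|+\sum_ku_k^4+\Big(\sum_ku_k^4\Big)^{1/2}+t^2\Big|\frac{Z_2}{b_n}-1\Big| .
\]
By \eqref{Zk}, \eqref{Z2} and \eqref{Dn}, $\|\mathcal E\|_2\le C(1+t)^{q+2}(\bar\delta_n+W_4^{1/2})$. H\"older's inequality with exponents $4,4,2$ and Lemma \ref{L2}(a) bound the error in \eqref{comp} by $Ct^2e^{-ct}\bar\delta_n(\bar\delta_n+W_4^{1/2})$. Lemma \ref{L3} now proves \eqref{comp}.

We record one more fact. Under the hypotheses of Theorem \ref{th3},
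\begin{equation}\label{Lr}
\delta_n\asymp W_r\asymp A_{r,n},\qquad L_n(t)=A_{r,n}(\ii t)^r\big(m_r-m_r^*+\varepsilon_n(t)\big),
\end{equation}
where $\varepsilon_n(t)$ is uniformly bounded and tends to $0$ for each $t$. Indeed, if $r$ is odd, then $q=r-1$, $\Omega_n=o(W_r)$, and $T_j\to m_r\ne0$ uniformly in $j$. If $r$ is even, then $q=r-2$, $\Omega_n\asymp W_r$ and $|T_j|\le m_rw_j$. Also, $\Delta(u)/(\ii u)^r$ is bounded and tends to $(m_r-m_r^*)/r!$ as $u\to0$. So \eqref{Lr} follows from \eqref{Zk} and Lemma \ref{L1}(a),(d).

\step2 (Upper bounds.) By \eqref{Ln} and Lemma \ref{L3}, $|L_n(t)|\le C(t^q+t^{q+2})\delta_n$. Apply \eqref{Ess} with $G=\Phi$ and $T=v_0\sqrt{b_n}$, and use \eqref{comp} and \eqref{P2a}. This gives $d_n\le C(\delta_n+b_n^{-1/2})$. Under Cram\'er's condition, Lemma \ref{L2}(b) allows $T=n^2$, and then $d_n\le C(\delta_n+e_n)$.

\step3 We prove that
\begin{equation}\label{low}
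\delta_n\le C(d_n+e_n).
\end{equation}
Let $I_n=\int e^{-t^2/2}L_n(t)\chi_1(t)\,dt$. By \eqref{test}, \eqref{comp} and \eqref{P2a}, $|I_n|\le C(d_n+e_n)+o(\delta_n)$. It therefore suffices to show that $|I_n|\ge c\delta_n$.

Suppose first that $\E X^{q+2}<\infty$. If $p\ge2/3$ and $m_3=0$, then $\delta_n\le CW_4=Ce_n$ and \eqref{low} is trivial. Otherwise the hypotheses of Theorem \ref{th3} hold with $r=q+1$ or $r=q+2$, and \eqref{Lr} gives $|I_n|\asymp\delta_n$.

Suppose next that $\E X^{q+2}=\infty$. Then $\omega(w)/w^{q+2}\to\infty$ as $w\to0$, so $W_{q+2}=o(\Omega_n)$. Let $R_q(x)$ be $\cos x$ minus its Taylor polynomial of degree $q$. We have
\begin{equation}\label{cos}
(-1)^{q/2+1}R_q(x)\asymp x^q\wedge x^{q+2},\qquad\Re\Delta(u)=\E R_q(uX)+O(u^{q+2}).
\end{equation}
Thus, for $1\le t\le2$, Lemma \ref{L1}(a),(b) gives
\[
(-1)^{q/2+1}\Re L_n(t)\ge c\sum_j\E\,\omega(w_j\xi_j)-CW_{q+2}\ge c\,\Omega_n .
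\]
Hence $|I_n|\ge c\,\Omega_n$. On the other hand, \eqref{Ln} shows that $\delta_n'\le C(|I_n|+\Omega_n)$. By Lemma \ref{L3}, $|I_n|\ge c\delta_n$, and \eqref{low} follows.

Since $e_n=o(b_n^{-1/2})$, Steps 2 and 3 prove the first assertion of the theorem. If $\mu$ is lattice, then $\hat S_n$ lives on a lattice of fixed span, so $d_n\ge cb_n^{-1/2}$. This proves (a).

\step4 Let $1/2\le p<2/3$. To prove (b), it remains to show that $e_n\le Cd_n$. If $q=2$, then $\delta_n\ge cw_1^4=cn^ae_n$, and \eqref{low} suffices.

If $q\ge4$, then $\Re L_n(t)\le Ct^6\Omega_n$ for $t\le1$. For $q=4$ this follows from \eqref{cos}, because $R_4\le0$. For $q\ge6$ it follows from \eqref{Ln}. Combining this with \eqref{comp}, \eqref{P2b} and \eqref{test}, we get, for $\epsilon<t_1/2$ and large $n$,
\[
c_1\epsilon^4e_n\le C_\epsilon d_n+C\epsilon^6\delta_n,
\]
where $C$ does not depend on $\epsilon$. Insert \eqref{low} and take $\epsilon$ small.

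\step5 Finally let $p<1/2$ and $\mu\ne\mu_p$. Then $\omega(w_1)\le\delta_n\le2m_qW_q$, so $\delta_n\asymp1$. We must show that $\liminf d_n>0$.

The sequence $M_n=\hat S_n/\prod_{l<n}(1+a/l)$ is a martingale. It is bounded in $L^2$ because $\E\hat S_n^2=\E Z_2\asymp n^{2a}$. If $\liminf d_n=0$, its limit is Gaussian, so the martingale converges in every $L^k$. Then $X_1=M_1$ has all moments, and the moments of $\hat S_n/\sqrt{b_n}$ tend to those of the standard normal law. By Theorem \ref{th1}, the same is true for the walk with step law $\mu_p$.

Let $r$ be the least index with $m_r\ne m_r^*$. By the multinomial formula, the $r$th moments of the two walks differ by $(m_r-m_r^*)\E Z_r$. By \eqref{Zk} this has order $b_n^{r/2}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th3}}

Let $G=\Phi+(-1)^r(m_r-m_r^*)A_{r,n}\Phi^{(r)}$, so that $\hat G(t)=e^{-t^2/2}\big(1+(m_r-m_r^*)A_{r,n}(\ii t)^r\big)$. By \eqref{comp}, \eqref{Lr}, \eqref{P2a} and dominated convergence,
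\[
\int_0^{v_0\sqrt{b_n}}|f_n(t)-\hat G(t)|\frac{dt}t=o(A_{r,n})+o(b_n^{-1/2}).
\]
Apply \eqref{Ess} with $T=v_0\sqrt{b_n}$. If $\mu$ is nonlattice, Lemma \ref{L2}(b) allows $T=B\sqrt{b_n}$ with $B$ arbitrarily large. \qed

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{sec4}

\subsection{Proof of Proposition \ref{P1}}

Equation \eqref{key} is easy to solve near infinity. The difficulty is to show that the solution $g$ extends to $\HH$ with positive real part, which is what makes it the transform of a probability measure. In Steps 1--4 we assume $\alpha\ne1$ and put
\[
\beta=\pi/\alpha\in(\pi/2,3\pi/2),\qquad\psi(z)=zK(z).
\]

\step1 (Three properties of $K$.) For some $\epsilon>0$, as $z\to\infty$ with $|\arg z|\le\beta+\epsilon$,
\begin{equation}\label{ser}
\psi(z)\sim\sum_{m\ge0}\frac{\Gamma(1+m\alpha)}{m!}(-\kappa)^mz^{-m\alpha}.
\end{equation}
If $\alpha<1$, the series converges and continues $K$ to the Riemann surface of the logarithm. If $\alpha>1$, then $K$ is entire. In that case the ray of integration may be rotated by any angle smaller than $\beta/2$, and Watson's lemma gives \eqref{ser} in closed subsectors of $|\arg z|<(\pi+\beta)/2$.

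Since $\kappa$ has the sign of $\alpha-1$, there is a real stable random variable $\mathcal T$ with $\E e^{-y\mathcal T}=e^{\kappa y^\alpha}$ for $\Re y\ge0$. Rotating the ray of integration to the direction $\pi/2-\beta$ gives $e^{\ii\beta}K(z)=\E(e^{-\ii\beta}z+\mathcal T)^{-1}$ for $\beta-\pi<\arg z<\beta$. In particular,
\begin{equation}\label{half}
\Im\big(e^{\ii\beta}K(z)\big)>0,\qquad\beta-\pi<\arg z<\beta .
\end{equation}

For $z>0$, integration by parts gives $\psi(z)-1=-\kappa\alpha\int_0^\infty s^{\alpha-1}e^{-zs-\kappa s^\alpha}ds$. Substituting $s^{\alpha-2}=\Gamma(2-\alpha)^{-1}\int_0^\infty e^{-sx}x^{1-\alpha}dx$, we get
\begin{equation}\label{Vol}
\psi(z)-1=-c_\alpha\int_z^\infty K'(y)\frac{(y-z)^{1-\alpha}}{1-\alpha}\,dy,\qquad c_\alpha=\frac{\kappa\alpha(\alpha-1)}{\Gamma(2-\alpha)}>0 .
\end{equation}
By analytic continuation this holds for all $z$, along the horizontal ray if $\alpha>1$ and along the radial ray if $\alpha<1$. Since $K'(y)=O(|y|^{-2})$ for $|\arg y|\le\beta$, the direction in which the path tends to infinity may be moved within this sector.

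\step2 (The inverse of a primitive of $K$.) By \eqref{ser}, $K$ has a primitive $U(z)=\log z+O(|z|^{-\alpha})$. Its inverse $H$ is holomorphic for $\Re U$ large and $|\Im U|<\beta+\epsilon/2$. It satisfies $H\sim H'\sim e^U$ and
\begin{equation}\label{ode}
H'=1/K(H).
\end{equation}
We claim that $H$ extends to the strip $|\Im U|<\beta$ as a solution of \eqref{ode}, and that for $0<\Im U<\beta$,
\begin{equation}\label{claim}
0<\arg H'(U)\le\Im U,\qquad\text{and}\qquad-\pi<\arg\psi(H(U))<0\ \text{ if }\alpha<1 .
\end{equation}
Here and in Step 3, arguments of functions are determined by continuity from the real axis.

The real solution exists for all real $U$. Indeed, $K$ is positive on $\mathbb R$ if $\alpha>1$ and on $(0,\infty)$ if $\alpha<1$, and its integral diverges at both ends. Now fix $\theta\in(0,\beta)$ and continue $z(u)=H(u+\ii\theta)$ to the left from $u=+\infty$. By uniqueness, it never meets the real solution.

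\medskip
{\bf Case 1}: $\alpha>1$. Let $(u_*,\infty)$ be the largest interval on which $z$ exists and $0<\arg z'<\beta$. Suppose that $u_*>-\infty$. On this interval $\Im z$ is positive and increasing. Since $\beta<\pi$, all chords $z(s)-z(u)$ with $s>u$ have arguments in $(0,\beta)$. So, as $u\downarrow u_*$, either $z(u)$ converges, or $\Re z(u)\to-\infty$ with $\Im z(u)$ bounded.

In the second case, define $\varrho$ by $\kappa\alpha\varrho^{\alpha-1}=-z$. Then $|\varrho|\to\infty$, $\arg\varrho\to0$, and
\[
K(z)=\varrho\int_0^\infty\exp\{\kappa\varrho^\alpha(\alpha s-s^\alpha)\}\,ds .
\]
Laplace's method at $s=1$ gives $|K(z)|\to\infty$. Thus $z'\to0$, which is incompatible with escape in finite time.

Hence $z(u)\to z_*$ with $\Im z_*\ge0$. By maximality, either $K(z_*)=0$ or $\arg z'(u_*)\in\{0,\beta\}$. Apply \eqref{Vol} at $z_*$, move the path to the curve $z(\cdot)$, and integrate by parts using $K(z)z'=1$:
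\[
\psi(z_*)-1=c_\alpha\lim_{u\downarrow u_*}\Big\{K(z(u))\frac{(z(u)-z_*)^{1-\alpha}}{1-\alpha}+\int_u^\infty(z(s)-z_*)^{-\alpha}ds\Big\}.
\]
If $K(z_*)=0$, the first term tends to $0$ because $\alpha<2$. Otherwise it equals
\[
z'(u_*)^{-\alpha}\frac{(u-u_*)^{1-\alpha}}{1-\alpha}\big(1+O(u-u_*)\big),
\]
and its imaginary part tends to $0$ because $z'(u_*)^{-\alpha}$ is real. The integrand has negative imaginary part. Therefore
\[
\Im\big(z_*K(z_*)\big)<0 .
\]
This excludes $K(z_*)\ge0$. The only remaining possibility is $e^{\ii\beta}K(z_*)>0$. But then $\Im(e^{-\ii\beta}z_*)<0$, and \eqref{half} gives a contradiction. So $u_*=-\infty$.

\medskip
{\bf Case 2}: $\alpha<1$. Now $\kappa<0$, so \eqref{ser} gives $\Im\psi(z(u))<0$ for large $u$. Let $(u_*,\infty)$ be the largest interval on which $z$ exists and $\Im\psi(z)<0$. Since $(\log z)'=1/\psi(z)$, the argument of $z$ increases there, and $0<\arg z<\theta$.

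Fix $u>u_*$. The sector $\arg z(u)\le\arg y\le\beta$ has opening less than $2\pi$. On it, take the branch of $\arg(y-z(u))$ that equals $\arg z(u)$ on the radial ray beyond $z(u)$. This branch lies between $\arg y$ and $\arg z(u)+\pi$. We deduce that
\begin{equation}\label{chord}
0<\arg(z(s)-z(u))\le\beta,\qquad s>u .
\end{equation}
The lower bound is clear, and so is the upper bound if $\arg z(u)\le\beta-\pi$. Otherwise the curve stays in the half-plane of \eqref{half} after time $u$. There $\Im(e^{-\ii\beta}z')<0$, so $\Im(e^{-\ii\beta}(z(s)-z(u)))<0$. This excludes arguments in $[\beta,\beta+\pi]$ and proves \eqref{chord}.

Moving the path in \eqref{Vol} within the sector and integrating by parts, we obtain
\[
\psi(z(u))=1+c_\alpha\int_u^\infty(z(s)-z(u))^{-\alpha}ds .
\]
By \eqref{chord}, the integrand has nonpositive imaginary part.

Suppose that $u_*>-\infty$. Then $|z(u)|$ stays bounded as $u\downarrow u_*$, because $\Re(1/\psi(z))>0$ for large $|z|$. So for $s$ in a fixed remote unit interval, the chord $z(s)-z(u)$ is bounded and has argument close to $\theta$, uniformly for $u$ near $u_*$. Hence $\Im\psi(z(u))\le-c$ near $u_*$. It follows that $\log z$ is Lipschitz there, and the solution continues past $u_*$ with $\Im\psi(z)<0$. This contradiction shows that $u_*=-\infty$. Finally, $\arg z'=\arg z-\arg\psi(z)>0$, and $\arg z'\le\beta$ by \eqref{chord}.

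\medskip
In both cases, conjugation and holomorphic dependence on initial values extend $H$ to the whole strip. On $0<\Im U<\beta$, the harmonic function $\arg H'$ takes values in $(0,\beta]$, and it vanishes on the real axis. The maximum principle for bounded harmonic functions gives $\arg H'\le\Im U$. This proves \eqref{claim}.

\step3 (Construction of the measure.) The map $\zeta=e^{aU}$ sends the strip onto $\HH$. Put $V(\zeta)=e^U/H'(U)$. This function has no zeros, and $V=1+O(|\zeta|^{-2})$ at infinity in a sector slightly larger than $\HH$. Let $F(\zeta)=\zeta+O(1/|\zeta|)$ be the corresponding primitive of $1/V$; it is real on $(0,\infty)$. Near infinity, its inverse $\zeta(\eta)$ solves $\zeta'=V(\zeta)$. Along this solution define
\[
U=a^{-1}\log\zeta,\qquad h=H(U),\qquad Q=\zeta^\lambda=e^{pU},\qquad g=\zeta'/\zeta .
\]
Then \eqref{ode} gives
\begin{equation}\label{sys}
g=QK(h),\qquad h'=Q/a,\qquad Q'=\lambda gQ .
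\end{equation}

Fix $x>0$. Follow the solution along $\eta=x+\ii s$, with $s$ decreasing from $+\infty$, for as long as $\zeta$ stays in the open first quadrant. By \eqref{claim}, $\arg V\ge0$, so $\arg g=\arg V-\arg\zeta>-\pi/2$. We check that also $\arg g<\pi/2$.

If $\alpha>1$, then $\arg g=p\Im U-\arg H'<p\beta<\pi/2$. If $\alpha<1$, consider $Y=h/Q=\eta+O(1/|\eta|)$. By \eqref{sys}, $gY=\psi(h)$ and $Y'=1/a-\lambda\psi(h)$. Hence
\[
\frac d{ds}\Re Y=\lambda\Im\psi(h)<0 ,
\]
so $\Re Y\ge x$ and $|\arg Y|<\pi/2$. By \eqref{claim}, $\arg g=\arg\psi(h)-\arg Y<\pi/2$.

Thus $\Re g>0$ and $0\le\arg V<\pi$. In particular $\frac d{ds}\Re\zeta=-\Im V\le0$, so $\Re\zeta\ge x$. On the half-plane $\Re\zeta\ge x$, both $V$ and $F(\zeta)-\zeta$ are bounded. So the solution cannot break down inside the quadrant, and $\Im\zeta-s$ stays bounded. It must therefore reach the real axis, and it does so at $s=\Im F(\zeta)=0$.

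By reflection and holomorphic dependence on initial values, $\zeta$ extends to a holomorphic map $\HH\to\HH$. The function $g$ has positive real part on $\HH$, is real on $(0,\infty)$, and satisfies $\eta g(\eta)\to1$. By the Nevanlinna representation, $g(\eta)=\E(\eta-\ii X)^{-1}$ for a symmetric probability law, which we call $\mu_p$.

\step4 (Moments.) Successive substitution in \eqref{ser} shows that $\zeta/\eta$, $\eta g$ and $h\eta^{-1/a}$ have asymptotic expansions in powers of $\eta^{-2}$ with constant term $1$. They converge if $\alpha<1$. Since $\eta g=\E(1+X^2/\eta^2)^{-1}$, all moments of $\mu_p$ are finite, and its support is bounded if $\alpha<1$. By \eqref{sys}, $Q$ is the function in \eqref{gQ}. Consequently,
\[
Q=\eta^\lambda\big(1+Q_1\eta^{-2}+Q_2\eta^{-4}+\cdots\big),\qquad h=\eta^{1/a}\Big(1+\frac{Q_1}{1-\alpha}\eta^{-2}+\frac{Q_2}{1-2\alpha}\eta^{-4}+\cdots\Big),
\]
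where $Q_1=\lambda m_2^*/2$ and $Q_2=Q_1^2/2-\lambda m_4^*/4$. Compare coefficients in
\begin{equation}\label{coef}
\eta g=(\eta Q/h)\,\psi(h).
\end{equation}
At order $\eta^{-2}$ we get $-m_2^*=(a-pm_2^*)/(1-\alpha)$, that is, $m_2^*=1$. This proves \eqref{hexp}. At order $\eta^{-4}$ we get
\[
3(1-\lambda)^2m_4^*=(3-\lambda)\frac{\Gamma(1+2\alpha)}{2\Gamma(1+\alpha)^2}+4\lambda^2-6\lambda,
\]
which is \eqref{m4}.

\step5 (The case $\alpha=1$.) The numerator in \eqref{m4} has a double zero at $a=1/2$, so $m_4^*$ stays bounded as $\alpha\downarrow1$. Along a subsequence, $\mu_p$ converges weakly to a symmetric standardized law $\mu_{1/2}$ with finite fourth moment, and $g$ and $Q$ converge. For $\alpha>1$ put $\tilde h=h-1/(2(1-\alpha))$. For $\eta\ge1$,
\[
\tilde h(\eta)=\eta^{1/a}+\frac{\lambda\eta^{1/a-2}-1}{2(1-\alpha)}-\frac1a\int_\eta^\infty\Big(Q(s)-s^\lambda-\frac\lambda2s^{\lambda-2}\Big)ds .
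\]
The second term tends to $\log\eta+1$, and the integrand is $O(s^{\lambda-4})$ uniformly. So $\tilde h$ converges to a primitive of $2Q$ that satisfies \eqref{hexp}. Moreover,
\[
g=Q\int_0^\infty e^{-\tilde hs-b(s)/2}ds,\qquad b(s)=\frac{s^\alpha/\Gamma(\alpha)-s}{\alpha-1}\ge s\log s ,
\]
and $b(s)\to s(\log s+\gamma)$. Dominated convergence gives \eqref{key}. Since $K$ is entire for $\alpha=1$, this identity holds on all of $\HH$.

To find the fourth moment, use $h=\eta^2+\log\eta+1-Q_2\eta^{-2}+o(\eta^{-2})$ and
\[
\psi(z)=1+\frac{\log z-1}{2z}+\frac{\log^2z-3\log z+1+\pi^2/6}{4z^2}+o(z^{-2}),\qquad z\to+\infty .
\]
The coefficients of $\eta^{-4}$ in \eqref{coef} give $m_4^*=9/4+\pi^2/24-m_4^*/2$, as required.

\step6 (The absolutely continuous component.) Since $|Q(\eta)|\le(|\eta|+1)^\lambda$, the function $h$ extends continuously to $\overline{\HH}$. If $h(\ii x)\ne0$, then $g=QK(h)$ is bounded near $\ii x$, and $\mu_p$ has a bounded density near $x$ by Stieltjes inversion.

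If $\mu_p$ were singular, $h(\ii x)$ would therefore vanish on its support, which has at least two points. By the reflection principle, $h$ cannot vanish on a segment. So the support would have a gap $(x_1,x_2)$ with $h(\ii x_1)=h(\ii x_2)=0$. But on a gap, $h'(\ii x)=Q(\ii x)/a$ is nonzero and has constant argument. This contradiction completes the proof. \qed

\subsection{Proof of Proposition \ref{P2}}

If $p\ge2/3$, then $f_n^*(t)=\E e^{-t^2Z_2/(2b_n)}$ and $Z_2\ge n\ge cb_n$. Taylor's formula and \eqref{Z2} give $|f_n^*(t)-e^{-t^2/2}|\le C(t^2+t^4)e^{-ct^2}W_4$, which proves \eqref{P2a}.

From now on $p<2/3$ and $\mu=\mu_p$. Only the properties listed in Proposition \ref{P1} are used. By Lemma \ref{L2}(a), the range $t>\log^2n$ contributes $o(e_n)$ to \eqref{P2a}. So let $0<t\le\log^2n$, and put $v=t/\sqrt{b_n}$ and $\eta=1/v$. Let $G_k$ denote a sum of $k$ independent standard exponential variables.

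\step1 (An exact formula.) Put $g_n(\eta)=\E\prod_{l\le n}(\eta-\ii\hat X_l)^{-1}$. Conditioning on the first $n$ steps gives
\[
g_{n+1}=pgg_n-\frac an\,g_n' .
\]
Since $Q'=\lambda gQ$ and $h'=Q/a$, this says that $(g_nQ^{-n})'=-nh'g_{n+1}Q^{-n-1}$. Starting from \eqref{key}, we get by induction
\[
g_n=Q^n\frac{(-1)^{n-1}}{(n-1)!}K^{(n-1)}(h)=\Big(\frac Qh\Big)^n\E e^{-\Lambda(G_n/h)} .
\]
We use this to show that
\begin{equation}\label{tilde}
\tilde f_n(t):=e^{nv^2/2}\eta^ng_n(\eta)=e^{-t^2/2}+O(tn^{-1}\log^{10}n).
\end{equation}

We have $Q=\eta^\lambda(1+\lambda v^2/2+O(v^4))$. If $\alpha\ne1$, then \eqref{hexp} gives
\[
\log\frac{\eta Q}h=-\frac{pv^2}{1-\alpha}+O(v^4),\qquad\Lambda(n/h)=\kappa n^\alpha v^2(1+O(v^2)).
\]
If $\alpha=1$, it gives
\[
\log\frac{\eta Q}h=-v^2\Big(\log\eta+\frac12\Big)+O(v^4\log^2\eta),\qquad\Lambda(n/h)=\frac{nv^2}2\Big(\log\frac n{\eta^2}+\gamma\Big)+O(nv^4\log^2\eta).
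\]
In both cases,
\[
\frac{nv^2}2+n\log\frac{\eta Q}h-\Lambda(n/h)=-\frac{t^2}2+O(tn^{-1}\log^8n).
\]
Next, let $\ell(y)=\Lambda(ny/h)-\Lambda(n/h)$ and $B=C(t+t^3)$. Since $(n/h)^\alpha\le Ct^2$, we have
\[
|\ell'(1)|\le B,\qquad0\le\ell(y)-\ell'(1)(y-1)\le B(y-1)^2\quad(y>0).
\]
Jensen's inequality and the Laplace transform of $G_n$ then give $e^{-B/n}\le\E e^{-\ell(G_n/n)}\le e^{B^2/n}$. This proves \eqref{tilde}.

\step2 (Removing the exponential weights.) Since $\E(1-\ii vX)^{-k}=\E\phi_*(vG_k)$, conditioning on the $N_j$ gives
\[
\tilde f_n(t)=\E\prod_j\big(\phi_*(u_j)+\rho(N_j)\big),\qquad\rho(k)=e^{kv^2/2}\,\E\phi_*(vG_k)-\phi_*(kv).
\]
The second, third and fourth central moments of $G_k$ are $k$, $2k$ and $3k^2+6k$. Also $|\phi_*'''(u)|\le m_4^*|u|$ and $|\phi_*^{(4)}|\le m_4^*$. So, for $kv^2\le1$, Taylor's formula gives
\begin{equation}\label{rho}
\rho(k)=\tfrac12kv^2(\phi_*+\phi_*'')(kv)+O(k^2v^4).
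\end{equation}
Moreover,
\begin{equation}\label{phi2}
(\phi_*+\phi_*'')(u)=\E\big((X^2-1)(1-\cos uX)\big)=\tfrac12u^2\big(m_4^*-1+\varepsilon(u)\big),
\end{equation}
where $\varepsilon$ is bounded and $\varepsilon(u)\to0$ as $u\to0$. In particular $|\rho(k)|\le Ck^3v^4$ for $kv^2\le1$.

Let $E=\{v^4Z_3\le1\}$. We have $v^4Z_3\le Ct^4e_n\max_j\xi_j^3$ and $e_n\le Cn^{-1/2}$, so $\max_j\xi_j>n^{1/8}$ on $E^c$. Also $E^c$ is empty unless $v^4n^3>1$. Lemma \ref{L1}(a) thus gives $\PP(E^c)\le Cv^4n^4e^{-cn^{1/8}}$. The product in $\tilde f_n$ is at most $e^{nv^2/2}\le e^{C\log^4n}$ in absolute value. Hence $E^c$ contributes $O(t^4n^{-2})$ to each expectation below.

On $E$ we have $N_jv^2\le1$ and $\sum_j|\rho(N_j)|\le Cv^4Z_3\le C$. Therefore
\[
\Big|\prod_j\big(\phi_*(u_j)+\rho(N_j)\big)-\prod_j\phi_*(u_j)\Big|\le\prod_j\big(\Theta(u_j)+|\rho(N_j)|\big)-D_n(t)\le CD_n(t)v^4Z_3 .
\]
By Lemma \ref{L2}(a) and \eqref{Zk}, $|\tilde f_n(t)-f_n^*(t)|\le Ct^4(e_ne^{-ct}+n^{-2})$. Since $e_n\ge n^{c-1}$, this and \eqref{tilde} prove \eqref{P2a}.

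\step3 Let $t\le1$. On $E$, the difference of the two products equals
\[
\sum_j\rho(N_j)+O\big(v^4Z_3(v^2Z_2+v^4Z_3)\big).
\]
Taking expectations and using \eqref{rho}, \eqref{phi2} and \eqref{Zk}, we find
\[
\tilde f_n(t)-f_n^*(t)=\frac{v^4}4\sum_j\E\big(N_j^3(m_4^*-1+\varepsilon(u_j))\big)+O(t^4/b_n+t^6e_n).
\]
Here $m_4^*>1$ because $\mu_p$ is not a two-point law, $v^4\E Z_3\asymp t^4e_n$, and $1/b_n=o(e_n)$. Since $u_j\le Ct\xi_j$, Lemma \ref{L1}(a) shows that $\E(\xi_j^3|\varepsilon(u_j)|)\to0$ as $t\to0$, uniformly in $j$ and $n$. So $\tilde f_n(t)-f_n^*(t)\ge2c_1t^4e_n$ for $t\le t_1$ and large $n$, with suitable $c_1$ and $t_1$. Together with \eqref{tilde}, this proves \eqref{P2b}. \qed

\appendix
\section{Proofs of Lemmas \ref{L1}--\ref{L3}}\label{app}

Let $\sigma_j$ be the step at which $X_j$ is first used. Then $\sigma_j\ge j$, and $\sigma_j-1$ is a sum of $j-1$ independent geometric variables with mean $1/p$.

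\subsection{Proof of Lemma \ref{L1}}

Write $x^{(k)}=x(x+1)\cdots(x+k-1)$. For $l\ge\sigma_j$, the count $N_j(l)$ increases by one at the next step with probability $aN_j(l)/l$. Hence
\begin{equation}\label{rise}
\E N_j^{(k)}=k!\,\E\Big(I(\sigma_j\le n)\prod_{l=\sigma_j}^{n-1}\Big(1+\frac{ka}l\Big)\Big).
\end{equation}
The product is at most $(en/j)^{ka}$, which proves (a). For $k=1$ it is at least $(n/\sigma_j)^a$. Since $\PP(\sigma_j\le2j/p)\ge1/2$, we get $\E\xi_j\ge c$ for $j\le pn/2$. Part (b) follows from the Paley--Zygmund inequality.

If $a=1/3$ and $k=3$, the product equals $n/\sigma_j$. By (a), $\E\xi_j^3=6\E(j/\sigma_j)+O((j/n)^{1/3})$. Also $\E|j/\sigma_j-p|\le\E|j-p\sigma_j|/j\le Cj^{-1/2}$. This proves (c).

For (d), the sums $P_k(n)=\sum_j\E N_j(n)^{(k)}/k!$ satisfy $P_k(1)=1$ and $P_k(n+1)=(1+ka/n)P_k(n)+p$. Thus $P_k(n)\sim pn\log n$ if $ka=1$, and otherwise
\[
P_k(n)=\frac{pn}{1-ka}+\frac{(k-1)a}{ka-1}\cdot\frac{\Gamma(n+ka)}{\Gamma(n)\Gamma(1+ka)} .
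\]
If $ra\ge1$, then $\E Z_r\sim r!P_r(n)$. If $r=3$ and $a<1/3$, use $\E Z_3=6P_3(n)-6P_2(n)+n$. \qed

\subsection{Proof of Lemma \ref{L2}}

We first show that there is $B\ge1$ with the following property. For $1\le m\le n/B$, with probability at least $1-Ce^{-cm}$,
\begin{equation}\label{block}
\#\big\{j\in[m,2m):\ B^{-1}(n/m)^a\le N_j\le B(n/m)^a\big\}\ge m/2 .
\end{equation}
We use the standard embedding in a Yule process with mutations; see, e.g., \cite{Bu}. Each individual gives birth at rate $1$. The child inherits its parent's label with probability $a$ and otherwise receives the next new label. Let $\tau_l$ be the time at which the population reaches size $l$. Then $N_j=Y_j(\tau_n-\tau_{\sigma_j})$ on $\{\sigma_j\le n\}$, where the $Y_j$ are independent Yule processes of rate $a$.

The gaps $\tau_{l+1}-\tau_l$ are independent and exponential with rate $l$. Chernoff's bound gives $\PP(|\tau_n-\tau_l-\log(n/l)|>2)\le2e^{-l/8}$ for $l\le n$, and also $\PP(\sigma_{2m}>\lceil4m/p\rceil)\le e^{-cm}$. So, outside an event of probability $Ce^{-cm}$, we have $|\tau_n-\tau_{\sigma_j}-\log(n/m)|\le C$ for all $j\in[m,2m)$.

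Since $e^{-as}Y_j(s)$ has a positive finite limit, there is $B_0$ such that the independent events
\[
\{B_0^{-1}\le e^{-as}Y_j(s)\le B_0\text{ for all }s\ge0\},\qquad m\le j<2m,
\]
each have probability at least $3/4$. At least half of them occur with probability at least $1-e^{-cm}$. This proves \eqref{block}.

Since $D_n\le1$, for (a) it suffices to show that $\E D_n(t)\le Ce^{-ct}$ for $t\ge1$. Put $v=t/\sqrt{b_n}$, and call $m\le n/B$ admissible if $Bv(n/m)^a\le u_0$. On the event \eqref{block}, an admissible block contributes at least $cmv^2(n/m)^{2a}$ to $-\log D_n(t)$. We take $v_0$ small and distinguish three situations.
\begin{itemize}
\item The block $m=\lfloor n/B\rfloor$ is admissible and gives $\E D_n(t)\le Ce^{-cnv^2}$. This suffices if $a<1/2$, and also if $a=1/2$ and $v\ge n^{-1/4}$.
\item If $a=1/2$ and $v<n^{-1/4}$, all dyadic $m\in[n^{2/3},n/B]$ are admissible. Together they contribute at least $cnv^2\log n\ge ct^2$, outside an event of probability $Ce^{-cn^{2/3}}\le Ce^{-ct}$.
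\item If $a>1/2$, the block $m=\lceil n(Bv/u_0)^{1/a}\rceil\asymp t^{1/a}$ is admissible and contributes at least $cm$.
\end{itemize}

For (b), at least $pn/2$ of the $N_j$ are nonzero, outside an event of probability $Ce^{-cn}$. Since they sum to $n$, at least $pn/4$ of them then lie in $[1,4/p]$. The corresponding factors $|\phi(vN_j)|$ are bounded away from $1$ on the stated range. \qed

\subsection{Proof of Lemma \ref{L3}}

Since $w_1\to0$, we have $W_4^{1/2}\le Cw_1\to0$ and $\bar\delta_n\le2W_q\,\E\big(X^q(1\wedge|w_1X|)\big)\to0$. Let $J$ be the number of $j\le n$ with $|w_jX|>1$. Then $\E J\le\Omega_n$, and $|w_jX|\le((J+1)/j)^a$ whenever $J<n$. Put $\nu=(q+1)a$.

If $\nu>1$, then
\[
\sum_jw_j^{q+1}|T_j-T_1|\le\E\Big(I(J\ge1)\sum_{j>J}\Big(\frac{J+1}j\Big)^\nu\Big)\le C\Omega_n .
\]
If $\nu<1$, then
\[
\sum_jw_j^{q+1}|T_j-T_n|\le\E\sum_{j\le J}\Big(\frac{J+1}j\Big)^\nu\le C\Omega_n .
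\]
Let $T=T_1$ in the first case and $T=T_n$ in the second. By Lemma \ref{L1}(a) and \eqref{Zk}, each of $\delta_n$, $\delta_n'$ and $\bar\delta_n$ has order $\Omega_n+|T|W_{q+1}$. The lemma follows when $\nu\neq1$.

If $\nu=1$, then $q=2$, $a=1/3$ and $w_j^3=w_1^3/j$. On $\{1\le J<n\}$ we have $|w_1X|^3\le2J$, so $w_1^3|T_j-T_k|\le2\Omega_n$ for all $j$ and $k$. Averaging over $k$ with weights $1/k$ gives
\[
w_1^3\max_j|T_j|\le2\Omega_n+\delta_n/\log n .
\]
By Lemma \ref{L1}(c),
\[
\Big|\sum_jw_j^3T_j(\E\xi_j^3-4)\Big|\le C(\Omega_n+\delta_n/\log n),
\]
so $\delta_n'\asymp\delta_n$. Also $\bar\delta_n\le C\delta_n\log n$ and $w_1\asymp n^{-1/6}$, so $\bar\delta_nW_4^{1/2}=o(\delta_n)$. Finally, for any $R>0$, the Cauchy--Schwarz inequality gives
\[
\sum_jw_j^3|T_j|\le RW_3+\big(W_2\,\E(X^2I(|X|>R))\,\Omega_n\big)^{1/2}.
\]
Here $W_3^2=O(n^{-1}\log^2n)$, while $\Omega_n\ge cw_1^4\ge cn^{-2/3}$. Letting $n\to\infty$ and then $R\to\infty$ shows that $\bar\delta_n^2=o(\Omega_n)$. \qed

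\end{document}
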